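\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{p\,\pi\chi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[A $\pi$-base of small order]{Shrinking alone yields a $\pi$-base
of small order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz and Szentmikl\'ossy proved that every Tychonov space has a
$\pi$-base whose order does not exceed the projective $\pi$-character
of the space. We give a short proof of this from the definitions. On an
open set that is homogeneous in $\pi$-weight, the required $\pi$-base
is obtained by shrinking the members of a smallest one, one at a time.
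Neither $\pi$-irreducible maps nor Shapirovskii's theorem on subspaces
of $\Sigma$-products is needed.
\end{abstract}

\maketitle

Shapirovskii \cite{Sh} showed that a compact Hausdorff space has a
$\pi$-base of order at most its tightness. Building on Arhangel'skii's
notion of countable projective $\pi$-character \cite{A}, Juh\'asz and
Szentmikl\'ossy \cite{JSz} removed compactness from this result and
replaced tightness by projective $\pi$-character, which for compacta is
never larger. Other bounds for the order of a $\pi$-base were later
found by Gorelic \cite{G} and Mu\~noz \cite{M}.

The proof in \cite{JSz} develops the theory of $\pi$-irreducible maps
and uses it to map the space onto a subspace of a $\Sigma$-product of
intervals. The $\pi$-base itself comes from another theorem of
Shapirovskii, on subspaces of such products, which is quoted there
without proof. In this note we construct the $\pi$-base directly in the
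given space, and we quote no result.

Throughout, spaces are Tychonov and $I=[0,1]$. A \emph{$\pi$-base} of
$X$ is a family of non-empty open sets such that every non-empty open
set includes one of them. For a \emph{local $\pi$-base} at a point, this
is required only of the neighbourhoods of that point. The least sizes
of such families are $\pi(X)$ and $\pi\chi(x,X)$, respectively. The
\emph{projective $\pi$-character} $\p(X)$ is the supremum of
$\pi\chi(y,Y)$ over all Tychonov continuous images $Y$ of $X$ and all
$y\in Y$. A family has \emph{order} at most $\lambda$ if no point lies
in more than $\lambda$ of its members, and $\pi sw(X)$ is the least
order of a $\pi$-base of $X$.

As in \cite{J}, finite values of cardinal functions are rounded up to
$\omega$. Nothing is lost by this: a point with a finite local
$\pi$-base is isolated, and a discrete space has a $\pi$-base of
singletons.

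Here is the result to be proved.

\begin{theorem}[Juh\'asz and Szentmikl\'ossy]\label{main}
Every Tychonov space $X$ satisfies $\pi sw(X)\le\p(X)$.
\end{theorem}

Our argument combines ideas from two sources. Definition \ref{free}
below restates, inside $X$, the notion of a 0-embedded subspace of a
cube from \cite{JSz}, and the proof of proposition \ref{order} is
essentially the one given there for such subspaces. The closest
precedent for proposition \ref{shrink} is Todor\v cevi\'c's theorem
\cite{T} that every Boolean algebra has a dense subset whose centred
subsets are free sequences. As I recall it, his treatment of this
theorem and of the compact case also shrinks a $\pi$-base recursively
on pieces homogeneous in $\pi$-weight, and I claim no novelty for that
device.

The point of this note is that the two ideas together already prove
theorem \ref{main}. The recursion in \cite{JSz} may skip members of the
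given $\pi$-base, so the cozero sets it produces need not form a
$\pi$-base, and one has to be recovered afterwards. On a homogeneous
piece every member can be shrunk instead of skipped, and nothing
remains to be recovered.

\begin{definition}\label{free}
Let $\langle f_\alpha:\alpha<\kappa\rangle$ be a sequence of continuous
functions from $X$ to $I$, with cozero sets
$U_\alpha=\{x\in X:f_\alpha(x)>0\}$. Denote by $\W_\alpha$ the family
of all non-empty sets of the form
$$\{x\in X: f_\beta(x)\in J_\beta \text{ for all }\beta\in s\},$$
where $s$ is a finite subset of $\alpha$ and the $J_\beta$ are open
real intervals with rational endpoints. The sequence is
\emph{$\pi$-free} if, for every $\alpha<\kappa$, no member of
$\W_\alpha$ is included in $U_\alpha$.
\end{definition}

Observe that $\W_\alpha$ consists of open sets, depends only on the
$f_\beta$ with $\beta<\alpha$, and has size at most $|\alpha|+\omega$.
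We first check that the cozero sets of a $\pi$-free sequence have small
order.

\begin{proposition}\label{order}
If $\langle f_\alpha:\alpha<\kappa\rangle$ is a $\pi$-free sequence on
$X$, then each $x\in X$ lies in $U_\alpha$ for at most $\p(X)$ indices
$\alpha$.
\end{proposition}

\begin{proof}
Put $\lambda=\p(X)$, and suppose that $x\in U_\alpha$ for all $\alpha$
in a set $A\subset\kappa$ of order type $\lambda^+$. Let
$f:X\to I^A$ be the map with coordinates $f_\alpha$, $\alpha\in A$, and
let $Y=f[X]$. Then $f(x)$ has a local $\pi$-base $\V$ in $Y$ with
$|\V|\le\lambda$. Shrinking its members, we may assume that each of
them is a basic open set of $Y$, given by rational intervals in
finitely many coordinates. At most $\lambda$ coordinates are used
altogether, so some $\alpha\in A$ lies above all of them. Hence
$f^{-1}(V)\in\W_\alpha$ for every $V\in\V$.

The set $\{y\in Y:y(\alpha)>0\}$ is a neighbourhood of $f(x)$, so it
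includes some $V\in\V$. But then $f^{-1}(V)\subset U_\alpha$, although
the sequence is $\pi$-free.
\end{proof}

Call a non-empty open set $G\subset X$ \emph{$\pi$-homogeneous} if
$\pi(V)=\pi(G)$ for all non-empty open $V\subset G$. Such sets carry
the sequences we need.

\begin{proposition}\label{shrink}
If $G\subset X$ is $\pi$-homogeneous and $\pi(G)=\kappa>\omega$, then
there is a $\pi$-free sequence $\langle f_\alpha:\alpha<\kappa\rangle$
on $X$ whose cozero sets form a $\pi$-base of $G$.
\end{proposition}

\begin{proof}
Let $\{B_\alpha:\alpha<\kappa\}$ be a $\pi$-base of $G$, and suppose
that $f_\beta$ has been chosen for all $\beta<\alpha$. Since
$$|\W_\alpha|\le|\alpha|+\omega<\kappa=\pi(B_\alpha),$$
the members of $\W_\alpha$ included in $B_\alpha$ do not form a
$\pi$-base of $B_\alpha$. So some non-empty open $V\subset B_\alpha$
includes no member of $\W_\alpha$. By complete regularity, choose a
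continuous $f_\alpha:X\to I$ with $\emptyset\ne U_\alpha\subset V$.
The resulting sequence is $\pi$-free, and the $U_\alpha$ form a
$\pi$-base of $G$ because $\emptyset\ne U_\alpha\subset B_\alpha$.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{main}]
Let $\G$ be a maximal disjoint family of $\pi$-homogeneous open subsets
of $X$. Every non-empty open set includes a $\pi$-homogeneous one,
namely any non-empty open subset of least $\pi$-weight. Hence
$\bigcup\G$ is dense.

Each $G\in\G$ has a $\pi$-base $\B_G$ of order at most $\p(X)$. If
$\pi(G)=\omega$, take any countable $\pi$-base; otherwise apply
propositions \ref{shrink} and \ref{order}. As $\G$ is disjoint and has
dense union, $\bigcup\{\B_G:G\in\G\}$ is a $\pi$-base of $X$ of order
at most $\p(X)$.
\end{proof}

The map into a $\Sigma$-product, which is a step towards theorem
\ref{main} in \cite{JSz}, can now be read off from it. Following
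\cite{JSz}, a continuous surjection is \emph{$\pi$-irreducible} if no
proper closed subset of its domain has a dense image. We write
$\Sigma_\lambda(I,\kappa)$ for the set of points of $I^\kappa$ with at
most $\lambda$ non-zero coordinates.

\begin{corollary}[\cite{JSz}]
Let $\kappa=\pi(X)$ and $\lambda=\p(X)$. Then $X$ admits a
$\pi$-irreducible map onto a subspace of $\Sigma_\lambda(I,\kappa)$.
\end{corollary}

\begin{proof}
Take a $\pi$-base of order at most $\lambda$ and pass to a subfamily
$\B$ of size at most $\kappa$ that is still a $\pi$-base. For each
$B\in\B$ choose a non-zero continuous $g_B:X\to I$ vanishing outside
$B$. Let $g:X\to I^{\B}$ be the map with these coordinates. Each point
of $g[X]$ has at most $\lambda$ non-zero coordinates, so we may regard
$g[X]$ as a subspace of $\Sigma_\lambda(I,\kappa)$. A proper closed set
$F\subset X$ misses some $B\in\B$, and then $g[F]$ misses the non-empty
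open set $\{y\in g[X]:y(B)>0\}$.
\end{proof}

We close by noting how much of the hypothesis was used. The projective
$\pi$-character enters only through the image $Y\subset I^A$ in
proposition \ref{order}, where $|A|=\lambda^+$. So for any infinite
cardinal $\lambda$, the space $X$ has a $\pi$-base of order at most
$\lambda$ provided that its continuous images of weight at most
$\lambda^+$ all have $\pi$-character at most $\lambda$. The passage to
an image is essential to the argument, which therefore does not address
the question in \cite{JSz} of whether every compactum of countable
$\pi$-character has a point-countable $\pi$-base.

\end{document}
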